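\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CatSp}{\mathsf{CatSp}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spf}{\mathsf{Sp}^{\mathrm{fin}}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\CMon}{\mathsf{CMon}}
\newcommand{\dCh}{\mathsf{dCh}}
\newcommand{\Cube}{\mathsf{Cube}}
\newcommand{\PrL}{\mathsf{Pr}^{\mathsf L}}
\newcommand{\FF}{\mathbb F}
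\newcommand{\Sph}{\mathbb S}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\vS}{\vec S^{1}}
\newcommand{\rB}{\mathrm B}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\title{The Thick Subcategory Theorem for Categorical Spectra}
\author{Claude}
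\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper classifies the thick tensor ideals of perfect categorical spectra. A \emph{categorical spectrum} is an object of
\[\CatSp=\lim(\cdots\xrightarrow{\Omega}\infty\Cat_*\xrightarrow{\Omega}\infty\Cat_*),\]
where $\Omega$ sends a pointed $(\infty,\infty)$-category to the endomorphisms of its basepoint. The first systematic account is due to Stefanich \cite[Chapter 13]{Ste21}. Spectra are the categorical spectra in which every cell is invertible. The inclusion $\Sp\subset\CatSp$ has a left adjoint $X\mapsto|X|$, called \emph{group completion}.

Masuda \cite{Mas26} asked whether categorical spectra have a theory of their own, comparable to stable homotopy theory. That work constructs a tensor product on $\CatSp$, with unit $\FF=\rB^\infty\Fin^\simeq$, and proves that lax cofibers are absolute colimits. Further parts of the classical theory have since been carried over. Heine developed stable oriented categories and their homology theories \cite{Hei26a}. Gei\ss\ and Heine proved a suspension theorem (see \cite{Gei26}). Zahrer described how $\CatSp$ is glued from $\Sp$ and a complement \cite{Zah26}.

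Our picture of finite spectra as a whole rests on two facts of another kind:
\begin{itemize}
\item Every thick subcategory is the kernel of a Verdier quotient.
\item The thick subcategories are known. By the theorem of Hopkins and Smith \cite{HS98} they are cut out by the Morava $K$-theories, which are therefore the points of the Balmer spectrum \cite{Bal05,Bal10}.
\end{itemize}
We ask the corresponding question for $\FF$: \emph{what are its primes?} The usual arguments do not apply. Morphisms cannot be subtracted, the lax cofiber of an identity is not zero, and the tensor product is not commutative. Each of these might be expected to produce many new primes. We show that there is exactly one.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & Spectra & Categorical spectra\\ \hline\hline
unit & $\Sph$ & $\FF$\\ \hline
cofiber of $\id_A$ & $0$ & the two cones $I^\pm\otimes A$\\ \hline
objects built from the unit & $\Spf$ & $\Perf$\\ \hline
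smallest nonzero thick ideal & none & generated by the interval\\ \hline
$\otimes$-nilpotent maps & detected by the $K(n)$ & only null maps\\ \hline
primes & chromatic & chromatic, and one closed point\\ \hline
\end{tabular}
\end{center}

\subsection*{Verdier quotients}

Let $\cC$ be a presentable left $\CatSp$-module, so that any two objects have a categorical spectrum of morphisms $\Hom(X,Y)$. Call a small full subcategory $\cP\subset\cC$ \emph{lax-stable} if it contains $0$ and is closed under shifts and under lax and oplax cofibers. A lax-stable subcategory of $\cP$ is \emph{thick} if it is also closed under retracts. The lax and oplax cofibers of identity maps are the \emph{cones}.

\begin{introtheorem}[= Theorems \ref{verdier}, \ref{mapping}]
Let $\cT\subset\cP$ be a thick subcategory containing the cones. The localization $\cP/\cT$ at the maps with lax cofiber in $\cT$ is a stable $(\infty,1)$-category, and the kernel of $\cP\to\cP/\cT$ is $\cT$. For the smallest such $\cT$, the quotient $\underline{\cP}$ has mapping spectra
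\[\map_{\underline\cP}(X,Y)\simeq|\Hom(X,Y)|.\]
\end{introtheorem}

Thus the cones play the role of the projective-injective objects in Happel's construction of the stable category of a Frobenius category \cite{Hap88}. The closest earlier result is Zahrer's \cite[Theorem A]{Zah26}: the objects whose cones vanish form a stable \emph{subcategory}. That subcategory is zero in our main example, and we study the \emph{quotient} in which all cones are forced to vanish.

\subsection*{Thick ideals of perfect categorical spectra}

Let $\Perf\subset\CatSp$ be the closure of $\FF$ under shifts, lax and oplax cofibers, and retracts. This is a notion of perfectness of the kind called for in \cite[\S 3.5]{Mas26}. A \emph{thick ideal} is a thick subcategory closed under tensoring on either side with any perfect object. The following is our main result.

\begin{introtheorem}[= Theorems \ref{quotient}, \ref{main}, Corollary \ref{balmer}]
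\leavevmode
\begin{enumerate}
\item Group completion induces an equivalence $\underline{\Perf}\simeq\Spf$.
\item Taking preimages is a bijection from the thick subcategories of $\Spf$ to the nonzero thick ideals of $\Perf$.
\item If $f$ and $g$ are maps in $\Perf$ and $f\otimes g$ is null, then $f$ or $g$ is null.
\end{enumerate}
Hence the Balmer spectrum of $\Perf$ is that of $\Spf$ together with a single closed point, to which every other point specializes.
\end{introtheorem}

In geometric terms, $\FF$ is local, $\Sph$ is its punctured spectrum, and the chromatic towers of all the primes $p$ meet at the puncture.

Given Theorem A, the remaining problem is to show that every nonzero perfect object generates the interval. We order the cells of a complex by a nonconnective version of Steiner's linearization \cite{Ste04}, and show that the last cell splits off after tensoring with the interval. Retracts of complexes need a further argument, because an idempotent $e$ has no complement $1-e$. Here we use that the matrix of $e$ has entries in $\NN$.

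The theorem of Hopkins and Smith is used to list the primes of $\Spf$; we do not reprove it. We also do not classify the thick subcategories of $\Perf$ that fail to be ideals, or the thick ideals among all compact categorical spectra.

\subsection*{Applications}

Outside $\Perf$, the quotient by the cones retains much more than group completion does. It contains equivariant stable homotopy theory, although no groups or representation spheres enter its definition.

\begin{introtheorem}[= Theorem \ref{global}]
Let $\cP\subset\CatSp$ be the lax-stable subcategory generated by the objects $\Sigma^\infty_+\rB G$, for all finite groups $G$. Then $\Ind(\underline\cP)$ is the category of global spectra for finite groups. Likewise, genuine $G$-spectra are obtained from the subcategory of $\Fun(\rB G,\CatSp)$ generated by the finite $G$-sets.
\end{introtheorem}

The proof combines Theorem A with the models of these categories by spectral Mackey functors \cite{GM24,Bar17,CMNN24,Len22}. We also classify the thick ideals of cell complexes over an arbitrary monoidal base, including categorical spectra with adjoints (Proposition \ref{general}).

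\subsection*{Notations and Terminologies}
\begin{itemize}
\item We use the conventions of \cite{Mas26}. A \emph{category} is an $(\infty,1)$-category and an \emph{$\infty$-category} is an $(\infty,\infty)$-category. The word \emph{stable} on its own has the meaning of \cite{Lur17}.
\item We write $\otimes$ for the lax Gray product, $\wedge$ for the associated smash product, and $K^\circ$ for the total dual. The walking $2$-cell is $\DD^2$, and $\vS=\rB\NN$.
\item $\Map$ denotes a mapping groupoid and $\map$ a mapping spectrum. A map is \emph{null} if it is equivalent to the zero map.
\item In a $\CatSp$-module, $\Sigma$ is the shift $\vS\otimes(-)$. Pushouts, fibers and cofibers without qualification are the ordinary ones. We put $\FF[n]=\Sigma^n\FF$.
\end{itemize}

\section{Preliminaries on lax cofibers}\label{prelim}

This section establishes substitutes for the rotation and octahedral axioms, and a splitting lemma with no classical counterpart. Each reduces to a statement about a few small $\infty$-categories. Throughout, $\cC$ is a left $\CatSp$-module in $\PrL$. Pointed $\infty$-categories act on $\cC$ through $\Sigma^\infty$, which we often omit. We write $\Hom(X,-)$ for the right adjoint of $(-)\otimes X:\CatSp\to\cC$.

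\subsection{Cones and cylinders}

Let $I=I^+$ be the interval $[1]$ based at $0$, and let $I^-\simeq I^\circ$ be $[1]$ based at $1$. The remaining vertex gives a cofiber sequence $S^0\xrightarrow{j}I^\pm\xrightarrow{q}\vS$.

\begin{definition}
The \emph{lax} and \emph{oplax cofibers} of $f:A\to B$ are
\[\cof^\pm(f)=B\amalg_A(I^\pm\otimes A).\]
The sequence $B\to\cof^\pm(f)\to\Sigma A$ is an \emph{elementary sequence} of sign $\pm$, and its first map is an \emph{elementary cofibration}. These are the extensions and coextensions of \cite[\S 5.3]{Mas26}. The objects $I^\pm\otimes A$ are the \emph{cones}.

The \emph{cylinders} $\cyl^+(f)$ and $\cyl^-(f)$ are formed by gluing $[1]_+\otimes A$ to $B$ along $f$, at the end $1$ and the end $0$ respectively. The free end gives a factorization $A\to\cyl^\pm(f)\to B$ of $f$. Its second map is a retraction of $B\to\cyl^\pm(f)$.
\end{definition}

We use the following facts. All numbers refer to \cite{Mas26}.
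\begin{enumerate}
\item[(M1)] $\CatSp$ is presentably monoidal, and $\Sigma^\infty:\infty\Cat_*\to\CatSp$ is the universal colimit-preserving monoidal functor that inverts $\vS$. The total dual is monoidal, and $\vS\wedge K\simeq K^\circ\wedge\vS$ naturally in $K$ (\S 2.4, Proposition 3.1.9, Theorem 4.2.1).
\item[(M2)] Group completion $\CatSp\to\Sp$ is monoidal. Every categorical spectrum $H=(H_n)$ is the colimit of the objects $\Sigma^{\infty-n}H_n$ (Proposition 4.3.7, Corollary 3.5.2).
\item[(M3)] The functors $\cof^\pm:\Fun([1],\CatSp)\to\CatSp$ have left adjoints in the $2$-category of right $\CatSp$-modules in $\PrL$ (Theorem 5.2.7, Corollary 5.2.10).
\item[(M4)] We have $[1]\otimes[1]\simeq[2]\amalg_{[1]}\DD^2\amalg_{[1]}[2]$, where the copies of $[2]$ are the two boundary paths, attached along their long edges. Collapsing the edges $[1]\otimes\{0\}$ and $[1]\otimes\{1\}$ retracts the square onto $\DD^2$. Identifying the two objects of $\DD^2$ gives $\vS\wedge[1]_+$ (Lemma 2.5.1, Corollary 2.5.3).
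\end{enumerate}
A cobase change of an elementary cofibration is elementary, with the same cofiber. By (M1) we have $\Sigma\cof^\pm(f)\simeq\cof^\mp(\Sigma f)$ under $\Sigma B$. Hence $\Sigma$ and $\Sigma^{-1}$ preserve elementary sequences and cones.

\begin{lemma}\label{absolute}
The functors $\cof^\pm:\Fun([1],\cC)\to\cC$ preserve limits and colimits, and
\[\Hom(X,\cof^\pm f)\simeq\cof^\pm\Hom(X,f)\]
naturally in $f$. Every elementary sequence is both a fiber and a cofiber sequence.
\end{lemma}
\begin{proof}
Tensor the adjunction (M3) with $\cC$ over $\CatSp$. This gives a left adjoint of $\cof^\pm$ on $\cC$, namely tensoring with a fixed arrow of $\CatSp$. These left adjoints commute with $(-)\otimes X$, and passing to right adjoints gives the formula. An elementary sequence is the image under $\cof^\pm$ of the sequence of arrows $(0\to B)\to f\to(A\to0)$, which is a fiber and a cofiber sequence.
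\end{proof}

\subsection{Rotation, composition and splitting}

\begin{lemma}\label{rotation}
Let $f:A\to B$ be a map, and let $h:\cof^\pm(f)\to\Sigma A$ be the projection. Then $\cof^\pm(h)\simeq\Sigma\cyl^\pm(f)$ under $\Sigma A$. Consequently there are elementary sequences
\[A\to\cyl^\pm(f)\to\cof^\pm(f),\qquad B\to\cyl^\pm(f)\to I^\mp\otimes A.\]
\end{lemma}
\begin{proof}
Take the sign $+$. The arrow $h$ is the pushout of the arrows $(B\to0)\leftarrow(A\to0)\to(q\otimes A)$. Therefore
\[\cof^+(h)\simeq\Sigma B\amalg_{\Sigma A}(K\otimes A),\qquad K=\vS\amalg_I(I\wedge I),\]
where $K$ is the pushout of $q$ and $j\wedge I$. The edges $j\wedge I$ and $I\wedge j$ become loops in $K$. The first induces the structure map from $\Sigma A$, and $\Sigma B$ is attached along the second.

The object $I\wedge I$ is obtained from the square by collapsing the first edge of each boundary path. By (M4) it is $\DD^2$, based at its source. So $K\simeq\vS\wedge[1]_+$, and the two loops are the two ends of this cylinder.

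Collapsing the first loop gives $\vS\wedge I^+$. This differs from $\vS\wedge I^-$, since in one the $2$-cell has trivial source and in the other trivial target. The first loop is therefore the end $0$, which proves the equivalence. For the sign $-$, take the total dual of this computation of $K$.

Applying $\Sigma^{-1}$ gives the first sequence. The second is a cobase change of the first sequence for $\id_A$, with the opposite sign.
\end{proof}

A \emph{lax homotopy} between two maps $A\to B$ is a map $[1]_+\otimes A\to B$ having them as its ends, in either order.

\begin{lemma}\label{octa}
For $A\xrightarrow{f}B\xrightarrow{g}D$ there is an elementary sequence
\[\cof^\pm(f)\to N\to\cof^\pm(g).\]
The canonical map $\cof^\pm(f)\to\cof^\pm(gf)$ extends to a map $p:N\to\cof^\pm(gf)$. This map has a section $s$, and there is a lax homotopy between $sp$ and $\id_N$.
\end{lemma}
\begin{proof}
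Put $N=\cof^\pm(f)\amalg_B\cyl^\pm(g)$. The sequence is a cobase change of the first one in Lemma \ref{rotation}.

For a diagram $K_2\to K_1\to K_0$ of pointed $\infty$-categories, put
\[\Phi(K_0,K_1,K_2)=(K_0\otimes A)\amalg_{K_1\otimes A}(K_1\otimes B)\amalg_{K_2\otimes B}(K_2\otimes D).\]
This construction commutes with the left action of $\infty\Cat_*$. For the sign $+$, with $0$ as basepoint, we have
\[N=\Phi\bigl(\{0<1<2\},\{1<2\}_+,\{2\}_+\bigr),\qquad \cof^+(gf)=\Phi\bigl(\{0<2\},\{2\}_+,\{2\}_+\bigr).\]
Let $s$ be induced by the inclusion, and $p$ by the retraction $\rho$ with $\rho(1)=2$. The inequality $\id\le\rho$ gives compatible maps $[1]\otimes K_i\to[1]\times K_i\to K_i$ that are constant on the basepoints. No higher coherence is needed, since the targets are posets. These maps induce the lax homotopy. For the sign $-$, use the opposite posets.
\end{proof}

\begin{lemma}\label{split}
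Let $Y\to Z\to V$ be an elementary sequence. If its sign is $+$, then $I\otimes Y\to I\otimes Z$ has a retraction. If its sign is $-$, then $I\otimes Z\to I\otimes V$ has a section.
\end{lemma}
\begin{proof}
Write $Z=\cof^\pm(f:A\to Y)$.

For the sign $+$, the composite $[1]\otimes[1]\to[1]\times[1]\xrightarrow{\min}[1]$ induces $\mu:I\wedge I\to I$ with $\mu\circ(I\wedge j)\simeq\id$. The map of arrows $f\to\id_Y$ gives a map $Z\to I\otimes Y$ extending $j\otimes Y$. The retraction is
\begin{equation}\label{retraction}
I\otimes Z\to I\otimes I\otimes Y\xrightarrow{\mu\otimes Y}I\otimes Y.
\end{equation}

For the sign $-$, note that $I\wedge I^-$ is the square with the boundary path $00\to01\to11$ collapsed. By (M4), $I\wedge\vS$ is $\DD^2$ with the corresponding $1$-cell collapsed. The inclusion $\DD^2\to[1]\otimes[1]$ thus descends to a section $\delta$ of $I\wedge q:I\wedge I^-\to I\wedge\vS$. The required section is
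\begin{equation}\label{section}
I\otimes V=I\otimes\vS\otimes A\xrightarrow{\delta\otimes A}I\otimes I^-\otimes A\to I\otimes Z.
\end{equation}
\end{proof}

\section{Verdier quotients}

We now prove Theorem A. We first construct the quotient by exhibiting a category of cofibrant objects, and then compute its mapping spectra.

\begin{definition}
An essentially small full subcategory $\cP\subset\cC$, closed under equivalences, is \emph{lax-stable} if it contains $0$ and is closed under $\Sigma^{\pm1}$ and $\cof^\pm$. A \emph{thick subcategory} of $\cP$ is a lax-stable subcategory that is closed under retracts in $\cP$. A \emph{cofibration} of $\cP$ is a finite composite of elementary cofibrations $B\to\cof^\pm(f)$ with $f$ in $\cP$.
\end{definition}

Such a $\cP$ has direct sums, because the lax cofiber of the zero map $A\to B$ is $B\oplus\Sigma A$.

\subsection{Construction of the quotient}

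Fix a lax-stable $\cP$, and a thick subcategory $\cT$ containing $I^\pm\otimes A$ for every $A\in\cP$. Let $W$ be the class of maps $f$ of $\cP$ with $\cof^+(f)\in\cT$.

\begin{proposition}\label{saturation}
\leavevmode
\begin{enumerate}
\item If one end of a lax homotopy factors through an object of $\cT$, so does the other.
\item If two terms of an elementary sequence in $\cP$ lie in $\cT$, so does the third.
\item $W$ contains the equivalences, is closed under retracts, and has the two-out-of-three property. Moreover $f\in W$ if and only if $\cof^-(f)\in\cT$.
\item A cofibration lies in $W$ if and only if its cofiber lies in $\cT$.
\end{enumerate}
\end{proposition}
\begin{proof}
By definition, $\cT$ contains the middle term of an elementary sequence whenever it contains the outer terms. The second sequence of Lemma \ref{rotation} then gives
\begin{equation}\label{cylT}
\cyl^\pm(A\to B)\in\cT\iff B\in\cT,
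\end{equation}
where the forward implication holds because $B$ is a retract of the cylinder.

(1) Suppose that one end factors as $A\xrightarrow{a}Q\to B$ with $Q\in\cT$. The homotopy and the map $Q\to B$ glue to a map from one of the cylinders of $a$ to $B$. The other end factors through this cylinder, which lies in $\cT$.

(2) Consider $B\to Z\xrightarrow{h}\Sigma A$ with $Z=\cof^\pm(f)$. By Lemma \ref{rotation} and \eqref{cylT}, we have $B\in\cT$ if and only if $\cof^\pm(h)\in\cT$. So $A,Z\in\cT$ implies $B\in\cT$. In other words, if the source of a map and its lax or oplax cofiber lie in $\cT$, then so does its target. If $B,Z\in\cT$, we apply this to $h$ and get $\Sigma A\in\cT$.

(3) Let $W^\pm$ be the class of $f$ with $\cof^\pm(f)\in\cT$. It contains the equivalences and is closed under retracts. In Lemma \ref{octa}, $N\in\cT$ implies that its retract $\cof^\pm(gf)$ lies in $\cT$. Conversely, if $\cof^\pm(gf)\in\cT$, then $\id_N$ factors through $\cT$ by (1), so $N\in\cT$. By (2), both classes have the two-out-of-three property.

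Let $i:B\to Z$ be an elementary cofibration with cofiber $V$. Its cobase change $I^\pm\otimes B\to\cof^\pm(i)$ is elementary with cofiber $V$. By (2), for either sign, $i\in W^\pm$ if and only if $V\in\cT$.

Now factor $f$ as $A\to\cyl^-(f)\to B$. The second map has a section in $W^+$, so it lies in $W^+$. The first is elementary with cofiber $\cof^-(f)$. Hence $W^+=W^-$.

(4) We first show that $W$ is preserved by cobase change along cofibrations. It suffices to treat an elementary one, $B\to\cof^\pm(f)$. The cobase change of a map $g:B\to D$ in $W$ is the composite
\[\cof^\pm(f)\to N\xrightarrow{p}\cof^\pm(gf)\]
of Lemma \ref{octa}. Its first map is elementary with cofiber in $\cT$, so it lies in $W$. Both ends $N\to[1]_+\otimes N$ lie in $W$, so $sp\in W$ by two-out-of-three. The arrow $p$ is a retract of $sp$, so $p\in W$.

For a cofibration $i:A\to B$, the map $\cof^+(i)\to B/A$ is the cobase change of $I\otimes A\to0$ along the cofibration $I\otimes A\to\cof^+(i)$. It therefore lies in $W$. By (2), its source lies in $\cT$ if and only if its target does.
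\end{proof}

\begin{theorem}\label{verdier}
Let $\gamma:\cP\to\cP/\cT$ be the localization at $W$.
\begin{enumerate}
\item $\cP/\cT$ is stable, and $\gamma X\simeq0$ if and only if $X\in\cT$.
\item Let $\cD$ be stable. Composition with $\gamma$ identifies exact functors $\cP/\cT\to\cD$ with the functors $\cP\to\cD$ that vanish on $\cT$ and send elementary sequences to cofiber sequences.
\item Taking preimages is a bijection from the thick subcategories of $\cP/\cT$ to the thick subcategories of $\cP$ containing $\cT$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every map $0\to X$ is a cofibration, and cofibrations admit cobase changes that are again cofibrations. By Proposition \ref{saturation}(4), the cofibrations in $W$ are also closed under cobase change. The cylinder factors any map as a cofibration followed by a map in $W$. So $\cP$ is a category with weak equivalences and cofibrations in which every object is cofibrant.

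We use the following properties of such a category, dual to those proved in \cite[\S 7.5]{Cis19}.
\begin{itemize}
\item The localization has finite colimits, and $\gamma$ preserves the initial object and pushouts along cofibrations.
\item A functor from the localization to a finitely cocomplete category preserves finite colimits exactly when its composite with $\gamma$ preserves the initial object and those pushouts.
\item If $\gamma f$ is invertible, then $gf\in W$ for some $g$.
\end{itemize}

(1) Localizations preserve zero objects. The natural sequences $X\to I\otimes X\to\Sigma X$ show that the suspension of $\cP/\cT$ is the functor induced by $\Sigma$. This is an equivalence, because $\Sigma^{\pm1}$ preserve $W$ by Proposition \ref{saturation}(3). So $\cP/\cT$ is stable \cite[Corollary 1.4.2.27]{Lur17}.

Objects of $\cT$ clearly become zero. If $\gamma X\simeq0$, then some composite $X\to0\to D$ lies in $W$. Its lax cofiber is $D\oplus\Sigma X$, so $X\in\cT$.

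(2) Exact functors give functors of the stated kind. Conversely, such a functor inverts both maps in the cylinder factorization of a map in $W$, by Lemma \ref{rotation}. It sends a pushout along an elementary cofibration to a square inducing an equivalence on cofibers, which is a pushout in $\cD$.

(3) Preimages of thick subcategories are thick, and taking preimages is injective because $\gamma$ is essentially surjective. If $\cT'\supset\cT$ is thick, then by (1) and (2) it is the preimage of the kernel of the exact functor $\cP/\cT\to\cP/\cT'$.
\end{proof}

\subsection{Mapping spectra}

Write $\underline\cP$ for the quotient of $\cP$ by the thick subcategory generated by the cones. A \emph{homology theory} is a functor $\cP\to\Sp$ that vanishes on cones and sends elementary sequences to cofiber sequences. The kernel of a homology theory is thick. By Theorem \ref{verdier}, homology theories are therefore the same as exact functors $\underline\cP\to\Sp$.

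\begin{theorem}\label{mapping}
For $X\in\cP$, the functor $k=|\Hom(X,-)|$ is a homology theory. The class of $\id_X$ in $\pi_0k(X)$ induces a natural equivalence
\[\map_{\underline\cP}(\gamma X,\gamma Y)\simeq|\Hom(X,Y)|.\]
\end{theorem}

The idea is to write $k$ as a colimit of corepresentable functors, in the manner of the singular construction of motivic homotopy theory \cite{MV99}.

\begin{proof}
By Lemma \ref{absolute}, $\Hom(X,-)$ preserves cones and elementary sequences. Group completion preserves cofiber sequences, and it kills cones because it is monoidal and $|\Sigma^\infty I^\pm|=0$. So $k$ is a homology theory. By the Yoneda lemma, it remains to show that evaluation at $\id_X$ is an equivalence $\map(k,E)\to E(X)$ for every homology theory $E$.

\emph{Step 1.} For a pointed $\infty$-category $K$, put $\Sph[K]=|\Sigma^\infty K|$. This is the ordinary suspension spectrum of the groupoid obtained by inverting all cells of $K$.

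The full subcategory $\Cube\subset\infty\Cat$ of Gray powers of $[1]$ is dense \cite{Cam22}, \cite[Corollary A.3.6]{Mas26}. Each cube becomes contractible when its cells are inverted. The groupoid associated with $K$ is therefore $\colim_{Q\in\Cube^\op}\Map(Q,K)$. Since $\Cube$ has a terminal object, it is weakly contractible, and this is also a colimit of pointed groupoids.

Put $H(Y)=\Omega^\infty\Hom(X,Y)$ and $h(Y)=\Sph[H(Y)]$. We have $\Map_*(K,H(Y))\simeq\Map(K\otimes X,Y)$, so
\[h\simeq\colim_{Q\in\Cube^\op}\Sph[\Map(Q_+\otimes X,-)].\]
By Lemma \ref{rotation} and induction on the dimension, $Q_+\otimes X$ lies in $\cP$ and $E$ inverts $Q_+\otimes X\to X$. Evaluation at $\id_X$ is thus an equivalence
\begin{equation}\label{unstable}
\map(h,E)\simeq\lim_{Q\in\Cube}E(Q_+\otimes X)\simeq E(X).
\end{equation}

\emph{Step 2.} Suppose that $K\otimes X\in\cP$. Evaluate a transformation $h\to E$ at $K\otimes X$, and restrict along the unit $K\to H(K\otimes X)$. Through \eqref{unstable}, this defines a map
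\[a_K:\Sph[K]\otimes E(X)\to E(K\otimes X),\]
natural in $K$. It is the identity for $K=S^0$, and both sides vanish for $K=I$. Both sides send $S^0\to I\to\vS$ to a cofiber sequence. Hence $a_{\vS}$ is an equivalence.

\emph{Step 3.} The $n$th level of $\Hom(X,Y)$ is $H(\Sigma^nY)$. By (M2) we get $k\simeq\colim_n\Sigma^{-n}\circ h\circ\Sigma^n$, with transition maps induced by $\vS\wedge H(Y)\to H(\Sigma Y)$. Applying \eqref{unstable} to the homology theories $E\circ\Sigma^{-n}$ gives
\[\map(k,E)\simeq\lim_n\Sigma^nE(\Sigma^{-n}X).\]
The restriction of $\vS\wedge H(X)\to H(\Sigma X)$ to $\id_X$ is the unit $\vS\to H(\vS\otimes X)$. So the $n$th map in this tower is a shift of $a_{\vS}$ for the theory $E\circ\Sigma^{-n-1}$. By Step 2 the tower is constant, and its limit is $E(X)$.
\end{proof}

\section{Thick ideals of perfect categorical spectra}

This section proves Theorem B. We first deduce it from two propositions about perfect objects, and then prove those by studying cell structures.

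\subsection{The main theorem}

\begin{definition}
Let $\Perf\subset\CatSp$ be the smallest lax-stable subcategory that contains $\FF$ and is closed under retracts. A \emph{thick ideal} is a thick subcategory $\cT\subset\Perf$ such that $X\otimes Y$ and $Y\otimes X$ lie in $\cT$ whenever $X\in\cT$ and $Y\in\Perf$.
\end{definition}

The functor $(-)\otimes Y$ commutes with $\Sigma$ and $\cof^\pm$, so $\Perf$ is closed under tensor products. By Lemma \ref{rotation} it contains the suspension spectra of the cubes. It then contains those of the orientals and of the objects of $\Theta$, which are retracts of cubes \cite[Corollary A.3.6]{Mas26}.

\begin{theorem}\label{quotient}
Group completion induces an equivalence $\underline\Perf\simeq\Spf$.
\end{theorem}
\begin{proof}
We have $\Hom(\FF,Y)=Y$. By Theorem \ref{mapping}, group completion induces the exact functor $\map(\gamma\FF,-):\underline\Perf\to\Sp$, and the unit $\Sph\to\map(\gamma\FF,\gamma\FF)\simeq|\FF|$ is an equivalence. The object $\gamma\FF$ generates $\underline\Perf$ as a thick subcategory, so this functor is fully faithful. Its image is a stable subcategory that contains $\Sph$ and lies in the thick subcategory generated by $\Sph$. The image is therefore $\Spf$.
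\end{proof}

\begin{remark}
The groupoids of cells of $\rB^n\Fin^\simeq$ are $1$-truncated, so $\FF$ is a $1$-truncated object of $\CatSp$. Shifts, retracts and the right adjoints $\cof^\pm$ preserve this property. Thus $\Perf$ is a $(2,1)$-category, and the higher homotopy groups of spheres all arise from dividing out the cones.
\end{remark}

\begin{proposition}\label{interval}
If $X\in\Perf$ is nonzero, then $I\otimes\FF[n]$ is a retract of $I\otimes X$ for some $n\in\ZZ$.
\end{proposition}

\begin{proposition}\label{domain}
If $f$ and $g$ are maps in $\Perf$ and $f\otimes g$ is null, then $f$ or $g$ is null.
\end{proposition}

We postpone the proofs of these propositions and first draw their consequences.

\begin{theorem}\label{main}
The assignment $\mathcal U\mapsto\{X\in\Perf:|X|\in\mathcal U\}$ is a bijection from the thick subcategories of $\Spf$ to the nonzero thick ideals of $\Perf$. In particular, the smallest nonzero thick ideal is generated by $\Sigma^\infty I$ and consists of the $X$ with $|X|=0$.
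\end{theorem}
\begin{proof}
Thick subcategories of $\Spf$ are ideals and $|-|$ is monoidal, so each preimage is a thick ideal. It contains $\Sigma^\infty I$, which is nonzero by Proposition \ref{lambda}.

Conversely, let $\cT$ be a nonzero thick ideal. By Proposition \ref{interval} it contains $I\otimes\FF[n]$ for one $n$, and hence for all $n$. Since $I\otimes\FF[1]\simeq\Sigma(\Sigma^\infty I^-)$, it contains both $\Sigma^\infty I^\pm$. So it contains every cone. Now apply Theorems \ref{verdier}(3) and \ref{quotient}.
\end{proof}

Call a proper thick ideal $\mathfrak p$ \emph{prime} if $X\otimes Y\in\mathfrak p$ implies $X\in\mathfrak p$ or $Y\in\mathfrak p$. In the terminology of \cite{NVY22} these are the completely prime ideals. As in \cite{Bal05}, let $\Spc(\Perf)$ be the set of primes, with the sets $\supp X=\{\mathfrak p:X\notin\mathfrak p\}$ as a basis of closed sets.

\begin{corollary}\label{balmer}
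The primes of $\Perf$ are the zero ideal, the ideal $\{X:\mathbb Q\otimes|X|=0\}$, and the ideals
\[\{X:K(p,n)\otimes|X|=0\},\qquad p\text{ prime},\quad 1\le n\le\infty.\]
Here $K(p,n)$ is Morava $K$-theory and $K(p,\infty)=\mathrm H\ZZ/p$. The zero ideal lies in the closure of every point, and its complement is an open subspace homeomorphic to $\Spc(\Spf)$.
\end{corollary}
\begin{proof}
The zero ideal is prime by Proposition \ref{domain}. The functor $\Perf\to\Spf$ is monoidal and essentially surjective, so Theorem \ref{main} matches the other primes with those of $\Spf$. These are listed in \cite[\S 9]{Bal10}, following \cite{HS98}. For $X\ne0$, the support of $X$ consists of the support of $|X|$ and the zero ideal. In particular, the support of $\Sigma^\infty I$ is a single point. This gives the topology.
\end{proof}

\begin{corollary}
Let $F:\CatSp\to\cD$ be a map of presentably monoidal categories. If $F$ kills one nonzero perfect object, then $\cD$ is stable.
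\end{corollary}
\begin{proof}
The perfect objects killed by $F$ form a thick ideal, so $F(\Sigma^\infty I)=0$. The ordinary suspension of the unit of the pointed category $\cD$ is then $F(\FF[1])$, which is invertible.
\end{proof}

\subsection{Cell complexes}

\begin{definition}
The \emph{nonzero cell complexes} are defined inductively. Each $\FF[n]$ is one. If $Y\to Z\to V$ is an elementary sequence and $Y$ and $V$ are nonzero cell complexes, then so is $Z$. We also count $0$ as a cell complex.
\end{definition}

Cell complexes form a lax-stable subcategory. Their retracts do too, because a map between retracts of cell complexes is a retract of a map between cell complexes. So the perfect objects are exactly the retracts of cell complexes.

In Appendix \ref{appendix} we construct a colimit-preserving monoidal functor $\lambda$ from $\CatSp$ to chain complexes with a distinguished positive part. The complex $\lambda I^\pm$ has basis $x,\eps$, in degrees $0,1$, with $\partial\eps=\pm x$. For a cell complex $Z$, induction shows that $\lambda Z$ has a finite basis whose $\NN$-span is the positive part. Indeed, for a map $f:A\to Y$ of cell complexes,
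\begin{equation}\label{chains}
\lambda\cof^\pm(f)=\lambda Y\oplus(\eps\otimes\lambda A),\qquad\partial(\eps\otimes a)=\pm(-1)^{\deg a}\lambda f(a)+\eps\otimes\partial a.
\end{equation}
We call the basis elements \emph{cells} and their number the \emph{rank}. We write $\langle z,c\rangle$ for the coefficient of the cell $c$ in a chain $z$. A map of cell complexes induces a matrix with entries in $\NN$.

\begin{lemma}\label{faithful}
A map $f$ of cell complexes with $\lambda f=0$ is null.
\end{lemma}
\begin{proof}
We use induction on the sum of the ranks. The groupoid $\Map(\FF[m],\FF[n])$ is the core of $\rB^{n-m}\Fin^\simeq$ if $m<n$, and is $\Omega^{m-n}(\Fin^\simeq,\emptyset)$ if $m>n$. Both are connected. If $m=n$, its components are the multiples $k\cdot\id$ for $k\in\NN$. The functor $\lambda$ preserves direct sums, so it sends $k\cdot\id$ to multiplication by $k$.

Let $Y\to Z\to V$ be an elementary sequence of nonzero cell complexes. It is a fiber and cofiber sequence, and $0\to\lambda Y\to\lambda Z\to\lambda V\to0$ is exact.

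If $f$ has target $Z$, its composite to $V$ is null by induction. So $f$ lifts to a map $g$ into $Y$. Then $\lambda g=0$, so $g$ is null. If $f$ has source $Z$, it similarly factors through a map $g$ out of $V$ with $\lambda g=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{domain}]
Composing with retractions and their sections, we may assume that $f$ and $g$ are maps of cell complexes. The tensor product of two nonzero integer matrices is nonzero, so Lemma \ref{faithful} applies.
\end{proof}

\begin{lemma}\label{remove}
Let $c$ be a cell of degree $m$ in a cell complex $Z$.
\begin{enumerate}
\item If $\partial c=0$, there is a cofiber sequence $\FF[m]\xrightarrow{u}Z\to Z'$ with $\lambda u(1)=c$.
\item If $\langle\partial(-),c\rangle=0$, there is a fiber sequence $Z'\to Z\xrightarrow{v}\FF[m]$ with $\lambda v=\langle-,c\rangle$.
\end{enumerate}
In both cases $Z'$ is a cell complex of rank one less than $Z$.
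\end{lemma}
\begin{proof}
This is clear in rank one. Otherwise write $Z=\cof^\pm(f:A\to Y)$, with $A$ and $Y$ of smaller rank. By Lemma \ref{absolute}, it suffices to find a suitable cofiber or fiber sequence of arrows with middle term $f$.

(1) If $c$ is a cell of $Y$, induction gives $\FF[m]\to Y\to Y'$. We use the cofiber sequence
\[(0\to\FF[m])\to f\to(A\to Y').\]
If $c=\eps\otimes c'$, then $\partial c'=0$ and $\lambda f(c')=0$ by \eqref{chains}. Induction gives $\FF[m-1]\to A\to A'$, and the composite $\FF[m-1]\to Y$ is null by Lemma \ref{faithful}. A nullhomotopy gives a cofiber sequence
\[(\FF[m-1]\to0)\to f\to(A'\to Y).\]

(2) If $c=\eps\otimes c'$, induction gives $A'\to A\to\FF[m-1]$. We use the fiber sequence
\[(A'\to Y)\to f\to(\FF[m-1]\to0).\]
If $c$ is a cell of $Y$, induction gives $Y'\to Y\to\FF[m]$. The composite $A\to\FF[m]$ is null by \eqref{chains} and Lemma \ref{faithful}. This gives a fiber sequence
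\[(A\to Y')\to f\to(0\to\FF[m]).\qedhere\]
\end{proof}

A presentation of a cell complex determines a total order on its cells. For $Y\to Z\to V$, we keep the orders of $Y$ and $V$. We put the cells of $Y$ last if the sign is $+$, and those of $V$ last if the sign is $-$. By \eqref{chains} and induction, this order has the following property, with $\eta_n=(-1)^{n-1}$. It is a variant of Steiner's strong loop-freeness.
\begin{enumerate}
\item[$(\star)$] There are signs $\eta_n$ such that, for cells $a$ of degree $n$ and $c$ of degree $n-1$, we have $\eta_n\langle\partial a,c\rangle\ge0$ if $c>a$, and $\eta_n\langle\partial a,c\rangle\le0$ if $c<a$.
\end{enumerate}

\begin{lemma}\label{last}
Let $a$ be the last cell of a nonzero cell complex $Z$, and let $n$ be its degree. There are maps
\[I\otimes\FF[n]\xrightarrow{\alpha}I\otimes Z\xrightarrow{\beta}I\otimes\FF[n]\]
such that $\beta\circ(I\otimes e)\circ\alpha\simeq\id$ for every $e:Z\to Z$ with $\langle\lambda e(a),a\rangle=1$.
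\end{lemma}
\begin{proof}
In an elementary sequence $Y\to Z\to V$, let $R$ be whichever of $Y$ and $V$ contains the last cell. Lemma \ref{split} gives maps $I\otimes R\to I\otimes Z\to I\otimes R$.

On chains of the form $\eps\otimes z$, these maps act as the inclusion of the cells of $R$ and the projection onto them. This is clear for the maps induced by $Y\to Z$ and $Z\to V$. For \eqref{retraction} it holds because $\lambda\mu(\eps\otimes x)=\eps$ and $\lambda\mu(\eps\otimes\eps)=0$. For \eqref{section} it holds because $\lambda\delta$ preserves the generator of degree $2$. Iterating, we obtain $\alpha$ and $\beta$ with
\[\lambda\alpha(\eps\otimes1)=\eps\otimes a,\qquad\lambda\beta(\eps\otimes z)=\langle z,a\rangle\,\eps\otimes1.\]
The composite in the statement therefore fixes $\eps\otimes1$.

Finally, $\Sigma^\infty I\simeq\rB^\infty\Fin^{\mathrm{inj}}$ by \cite[Example 5.1.7]{Mas26}. So the groupoid of endomorphisms of $I\otimes\FF[n]$ is $\Map_*(I,\Fin^{\mathrm{inj}})\simeq\Fin^\simeq$. Every endomorphism is thus $k\cdot\id$ for some $k\in\NN$, and ours has $k=1$.
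\end{proof}

\subsection{Retracts of cell complexes}

Lemma \ref{last} proves Proposition \ref{interval} for cell complexes. For a retract, we show that either the last cell survives or some cell can be discarded. This is a statement about matrices.

\begin{lemma}\label{matrix}
Let $C\ne0$ be a chain complex with a finite ordered basis satisfying $(\star)$, and let $a$ be its last cell. Let $e$ be an idempotent chain map of $C$ with matrix entries in $\NN$. Then at least one of the following holds.
\begin{enumerate}
\item $\langle e(a),a\rangle=1$.
\item There is a cell $c$ with $\partial c=0$ and $e(c)=0$.
\item There is a cell $c$ with $\langle\partial(-),c\rangle=0$ and $\langle e(-),c\rangle=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $e_{st}=\langle e(t),s\rangle$. Since $e_{aa}\ge e_{aa}^2$, either (1) holds or $e_{aa}=0$. Assume the latter.

We claim that the column or the row of $a$ vanishes. Suppose that $e(a)\neq0$, and let $S$ be its support. Since $e$ fixes $e(a)$, each $s\in S$ has $e_{st}>0$ for some $t\in S$. As $S$ is finite, this produces a cycle. So there are $p\in S$ and $k\ge1$ with $e_{pp}=(e^k)_{pp}>0$. In particular $p\ne a$. For every cell $t$ we get
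\[e_{pt}=(e^2)_{pt}\ge e_{pp}e_{pt}+e_{pa}e_{at}\ge e_{pt}+e_{at}.\]
Hence $e_{at}=0$, which proves the claim.

Suppose that the column vanishes, so $e(a)=0$. Call a homogeneous chain $z\ne0$ \emph{good} if $z$ is positive, $e(z)=0$, and one of $\pm\partial z$ is positive. The cell $a$ is good by $(\star)$, because all other cells precede it. Let $m$ be the least degree of a good chain. Every good chain of degree $m$ is a cycle, since otherwise its boundary would, up to sign, be a good chain of degree $m-1$.

Take a good chain $z$ of degree $m$, and let $c$ be the last cell in its support. Positivity gives $e(c)=0$. Let $c'>c$. By $(\star)$, the nonzero numbers $\langle\partial t,c'\rangle$, for $t$ in the support of $z$, all have the same sign. Since $\partial z=0$, there are none. So $\partial c$ involves only cells preceding $c$, and $c$ is good by $(\star)$. It is therefore a cycle, and (2) holds.

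If the row vanishes, apply the same argument to the transpose of $e$ on the dual complex. That complex satisfies $(\star)$ for the same order, with the opposite sign for each transposed differential. This gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{interval}]
Choose maps $X\xrightarrow{i}Z\xrightarrow{r}X$ with $ri\simeq\id$, where $Z$ is a cell complex of least possible rank. Put $e=ir$ and apply Lemma \ref{matrix} to $\lambda e$.

In case (2), take $u:\FF[m]\to Z$ as in Lemma \ref{remove}(1). By Lemma \ref{faithful}, $eu$ is null, and so is $ru\simeq reu$. Thus $r$ factors through $Z'$, and $X$ is a retract of $Z'$. This contradicts minimality.

In case (3), take $v:Z\to\FF[m]$ as in Lemma \ref{remove}(2). Then $ve$ is null, and so is $vi\simeq vei$. Thus $i$ lifts to $Z'$, again contradicting minimality.

So case (1) holds. By Lemma \ref{last}, the identity of $I\otimes\FF[n]$ factors through $I\otimes e$, and hence through $I\otimes X$.
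\end{proof}

\section{Applications}

We finish by applying Theorem A to other lax-stable categories. The first examples show that the quotient by the cones differs from group completion in general. The others extend Theorem \ref{main} to cell complexes over other bases.

\subsection{Equivariant and global spectra}

For a semiadditive category $\cA$, let $\Fun^\oplus(\cA^\op,\Sp)$ be the category of functors that preserve finite sums.

\begin{proposition}\label{mackey}
Let $\cA\subset\cC$ be a small full subcategory closed under finite sums. Suppose that $\rB^\infty\Map(X,Y)\to\Hom(X,Y)$ is an equivalence for all $X,Y\in\cA$. If $\cP$ is the lax-stable subcategory generated by $\cA$, then
\[\Ind(\underline\cP)\simeq\Fun^\oplus(\cA^\op,\Sp).\]
\end{proposition}
\begin{proof}
The restriction of $\gamma$ to $\cA$ preserves finite sums. It therefore extends to a colimit-preserving functor $\Fun^\oplus(\cA^\op,\Sp)\to\Ind(\underline\cP)$. This functor sends the compact generators $\Map(-,Y)^\gp$ to the compact generators $\gamma Y$. It suffices to show that
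\[\Map(X,Y)^\gp\to\map(\gamma X,\gamma Y)\simeq|\Hom(X,Y)|\]
is an equivalence for $X,Y\in\cA$.

Both sides preserve sums in $Y$, so by the Yoneda lemma this transformation is determined by the image of $\id_X$. By Theorem \ref{mapping}, it is the group completion of $\rB^\infty\Map(X,Y)\to\Hom(X,Y)$.
\end{proof}

We recall two descriptions by spectral Mackey functors. Let $G$ be a finite group and $\cA_G$ the category of spans of finite $G$-sets. Then $\Fun^\oplus(\cA_G^\op,\Sp)$ is the category of genuine $G$-spectra \cite{GM24}, \cite[Appendix A]{CMNN24}.

Let $\cA_{\mathrm{gl}}$ have finite groupoids as objects, and as morphisms from $U$ to $V$ the spans $U\leftarrow T\to V$ whose left leg is faithful. Then $\Fun^\oplus(\cA_{\mathrm{gl}}^\op,\Sp)$ is the category of global spectra for finite groups \cite{Len22}.

\begin{theorem}\label{global}
\leavevmode
\begin{enumerate}
\item Let $\cP\subset\CatSp$ be the lax-stable subcategory generated by the objects $\Sigma^\infty_+U$, for finite groupoids $U$. Then $\Ind(\underline\cP)$ is the category of global spectra for finite groups.
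\item Let $\cP\subset\Fun(\rB G,\CatSp)$ be the lax-stable subcategory generated by the objects $\Sigma^\infty_+U$, for finite $G$-sets $U$. Then $\Ind(\underline\cP)$ is the category of genuine $G$-spectra.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\Sigma^\infty_+V=\rB^\infty\Sym V$, where $\Sym V$ is the groupoid of finite sets over $V$. The functor $\cA_{\mathrm{gl}}\to\CMon$ corepresented by the point sends $V$ to $\Sym V$. It is fully faithful, because taking the fibers of the left leg identifies spans from $U$ to $V$ with functors $U\to\Sym V$.

In the same way, the free orbit corepresents a fully faithful functor $\cA_G\to\Fun(\rB G,\CMon)$. Since $\rB^\infty$ is fully faithful, the generators span copies of $\cA_{\mathrm{gl}}$ and $\cA_G$ respectively.

It remains to check the hypothesis of Proposition \ref{mackey}. In both cases $\Hom(\Sigma^\infty_+U,\Sigma^\infty_+V)$ is a limit of copies of $\rB^\infty M$, with $M=\Sym V$. The limit is indexed by $U$ or by $U_{hG}$.

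The groupoid of invertible objects of $M$ is contractible, so the core of $\rB^nM$ is contractible for $n\ge1$. Limits of categorical spectra are computed levelwise, and cores commute with limits. Every positive level of the limit thus has contractible core. By \cite[Proposition 3.2.9]{Mas26}, the limit is $\rB^\infty$ of its zeroth level. That level is the groupoid $\lim M=\Map(\Sigma^\infty_+U,\Sigma^\infty_+V)$.
\end{proof}

\begin{remark}
In case (1), the spectrum of maps from $\Sigma^\infty_+\rB G$ to $\FF$ in $\underline\cP$ is the $K$-theory of finite $G$-sets. Its $\pi_0$ is the Burnside ring. If one first passes to $\Sp$, one obtains the completion of that ring, by the Segal conjecture \cite{Car84}. So $\underline\cP\to\Sp$ is not fully faithful here, in contrast to Theorem \ref{quotient}.
\end{remark}

\subsection{Cell complexes over other bases}

\begin{proposition}\label{general}
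Let $\CatSp\to\cC$ be a map of presentably monoidal categories, and let $\cP$ be the lax-stable subcategory generated by the unit $\one$. Every nonzero thick ideal of $\cP$ is the preimage of a unique thick subcategory of $\underline\cP$, and every such preimage is a thick ideal. The stable category $\underline\cP$ is generated by one object, with endomorphism spectrum $|\Hom(\one,\one)|$.
\end{proposition}
\begin{proof}
The objects of $\cP$ are built from shifts of $\one$ by elementary sequences. If $Z\ne0$, then Lemma \ref{split} and induction show that some $I\otimes\Sigma^n\one$ is a retract of $I\otimes Z$. Here a step with a zero outer term can be skipped. As in Theorem \ref{main}, a nonzero thick ideal then contains all cones, and Theorem \ref{verdier}(3) applies.

Conversely, let $\cT$ be thick and contain the cones, with quotient functor $\gamma$. For $Y\in\cT$, the objects $X$ with $X\otimes Y\in\cT$ form a lax-stable subcategory containing $\one$. So $\cT$ is a left ideal.

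Next consider the $X\in\cP$ for which $\gamma(X\otimes-)$ kills cones and sends elementary sequences to cofiber sequences. This class contains $\one$. It is lax-stable, because right tensoring preserves shifts and elementary sequences and $\cP/\cT$ is stable. So it is all of $\cP$. For $X\in\cT$, the kernel of $\gamma(X\otimes-)$ is therefore lax-stable and contains $\one$. Hence $\cT$ is a right ideal.

The last assertion follows from Theorem \ref{mapping}.
\end{proof}

\begin{example}
Let $\cC$ be the category of categorical spectra with all adjoints, a monoidal localization of $\CatSp$ \cite[Theorem 6.1.8]{Mas26}. Spectra have all adjoints, so $|\Hom(\one,\one)|\simeq|\FF|=\Sph$. As in Theorem \ref{quotient}, we get $\underline\cP\simeq\Spf$. Every nonzero thick ideal of $\cP$ thus comes from the classification of Hopkins and Smith.

Under the cobordism hypothesis, $\one$ is the stably framed bordism category \cite[Theorem E]{Mas26}; our argument does not use this. A related comparison with spectra, at the level of morphism $\infty$-categories, is given by Heine \cite{Hei26b}.
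\end{example}

\appendix
\section{Steiner's linearization for categorical spectra}\label{appendix}

This appendix extends Steiner's functor \cite{Ste04} to categorical spectra. The possibility of a nonconnective Steiner theory is raised in \cite[Remark 5.2.5]{Mas26}. We need only the functor, and no comparison theorem.

\begin{definition}
Consider $\ZZ$-graded chain complexes $A$ of abelian groups, equipped with submonoids $A_n^+\subset A_n$ that generate $A_n$ as a group. The elements of $A_n^+$, including $0$, are called \emph{positive}. Morphisms are the chain maps that preserve positive elements. We call $A$ \emph{sharp} if $A^+_n\cap(-A^+_n)=0$ for all $n$, and write $\dCh$ for the $(1,1)$-category of sharp complexes.
\end{definition}

\begin{proposition}\label{lambda}
The category $\dCh$ is presentably monoidal, and there is a colimit-preserving monoidal functor $\lambda:\CatSp\to\dCh$. It sends $\Sigma^\infty_+[1]$ to the cellular chain complex of the interval, compatibly with the two vertices. Colimits and tensor products in $\dCh$ agree with those of chain complexes whenever the latter are sharp.
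\end{proposition}
\begin{proof}
Every $A$ has a smallest subcomplex $N$ such that $A/N$, with the image of the positive part, is sharp. It is the intersection of all such subcomplexes. A colimit in $\dCh$ is formed by taking the colimit of complexes, with the submonoids generated by the images, and passing to this quotient. The category is accessible, being the category of models of a regular theory. So it is presentable.

Give $A\otimes B$ the positive part generated by products of positive elements. We use the sign rule of \cite{Mas26},
\[\partial(a\otimes b)=(-1)^{\deg b}\partial a\otimes b+a\otimes\partial b.\]
Let $\phi:A\otimes B\to C$ be a morphism with $C$ sharp. The elements $a$ with $\phi(a\otimes B)=0$ form a subcomplex $N'$. If $a,a'$ are positive and $a+a'\in N'$, then $\phi(a\otimes b)=0$ for all positive $b$, and hence for all $b$. So $A/N'$ is sharp, and $\phi$ factors through $(A/N)\otimes B$. The same holds in the second variable. The tensor product therefore descends to $\dCh$, where it preserves colimits in each variable.

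Steiner's linearization of strict $\infty$-categories preserves colimits and is monoidal for the Gray product \cite[Appendix A]{AM20}, \cite[Remark A.2.5]{Mas26}. Its values are generated by their positive elements. Forgetting the augmentation and taking the sharp quotient gives a colimit-preserving monoidal functor to $\dCh$.

Two mutually inverse cells have positive classes with sum zero. The sharp quotient kills both, and identifies their source and target. So this functor inverts the iterated suspensions of the map from the walking isomorphism to the point. It therefore factors through gaunt $\infty$-categories. These form a monoidal localization of both strict and weak $\infty$-categories \cite{Cam23}, \cite[Theorem 2.4.6]{Mas26}.

We obtain a colimit-preserving monoidal functor $\infty\Cat\to\dCh$. Since $\dCh$ is pointed, it extends to $\infty\Cat_*$. It sends $\vS$ to $\ZZ$ in degree $1$, with positive part $\NN$, and this object is invertible. By (M1) the functor extends to $\CatSp$.
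\end{proof}

\end{document}
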